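\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\BR}{\mathrm{BR}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local mixing from Poincar\'e series]{Anosov groups: local mixing from
Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
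We give a short proof of the theorem of Edwards, Lee and Oh on the asymptotics
of matrix coefficients of $L^2(\GaG)$, where $\Ga$ is a Zariski dense Anosov
subgroup with respect to a minimal parabolic subgroup. No mixing or counting
theorem is assumed. The Poincar\'e series of $\Ga$, viewed as a functional on
Lipschitz functions on the limit set, is conformal up to an error which
converges beyond the critical exponent. A partition of unity turns this into a
Fredholm equation, from which we read off the leading pole. Fourier inversion
and one change of variables then give the theorem. The proof uses no Markov
coding, no Bowen--Margulis--Sullivan measure and no equidistribution of
horospheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected semisimple real algebraic group of real rank
$r\ge1$, with Cartan decomposition $G=K(\exp\fa^+)K$ and Cartan projection
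$\mu:G\to\fa^+$. We write $a_y=\exp y$ for $y\in\fa$, and $M$ for the
centralizer of $\fa$ in $K$. For a discrete subgroup $\Ga<G$ of infinite
covolume, the local mixing problem asks for the leading term of
\[
 \int_{\GaG}f_1(xa_y)f_2(x)\,dx\qquad(y\to\infty\text{ in }\fa^+),
\]
where $dx$ is the Haar measure and $f_1,f_2$ lie in the space $C_c(\GaG)^M$ of
right $M$-invariant continuous functions of compact support. In rank one the
answer goes back to Roblin \cite{Ro}. In higher rank it was found by Edwards,
Lee and Oh \cite{ELO} for Anosov subgroups. The purpose of this paper is to
give a simpler proof of their theorem.

From now on $\Ga<G$ is a Zariski dense discrete subgroup which is \emph{Anosov}
with respect to a minimal parabolic subgroup $P$ (\cite{La}, \cite{GW}). This
means that $\Ga$ is the image of a word hyperbolic group whose boundary admits
a continuous equivariant map to $\F=G/P$ taking distinct points to flags in
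general position. Let $\La\subset\F$ be the limit set of $\Ga$ and
$\cL_\Ga\subset\fa^+$ its limit cone. Let $\psi_\Ga$ be Quint's growth
indicator: for $u\ne0$, the number $\psi_\Ga(u)/\|u\|$ is the infimum, over open
cones $\mathcal C\ni u$, of the abscissa of convergence of
$\sum_{\ga\in\Ga,\,\mu(\ga)\in\mathcal C}e^{-z\|\mu(\ga)\|}$. Finally, $2\rho$ is
the sum of the positive roots with multiplicity and $\iota$ is the opposition
involution.

\medskip
\noindent{\bf Local mixing.}
Fix $u\in\inte\cL_\Ga$ and a linear form $\psi\ge\psi_\Ga$ with
$\psi(u)=\psi_\Ga(u)$. Let $\nu$ and $\nu'$ be Patterson--Sullivan measures on
$\La$ for $\psi$ and $\psi\circ\iota$. They determine Burger--Roblin measures
$m^{\BR_*}_u$ and $m^{\BR}_{\iota(u)}$ on $\GaG$; see Section \ref{s:pre}. These
choices are known to be unique, but we do not need this.

\begin{thm}[Edwards--Lee--Oh]\label{t:main}
There is a constant $\kappa_u>0$ such that every pair $f_1,f_2\in C_c(\GaG)^M$
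satisfies
\[
 \lim_{t\to+\infty}t^{\frac{r-1}2}e^{t(2\rho-\psi_\Ga)(u)}
 \int_{\GaG}f_1(xa_{tu})f_2(x)\,dx
 =\kappa_u\,m^{\BR}_{\iota(u)}(f_1)\,m^{\BR_*}_u(f_2).
\]
\end{thm}

This is the case $y=tu$ of the following statement, which is uniform over the
Weyl chamber. Put $\rho_u=\rho/\rho(u)$.

\begin{thm}\label{t:unif}
There are $\kappa_u>0$ and a quadratic form $I\ge0$ on $\fa$, vanishing exactly
on $\R u$, with the following property. For all $f_1,f_2\in C_c(\GaG)^M$, as
$y\to\infty$ in $\fa^+$ and with $t=\rho_u(y)$,
\begin{multline*}
 t^{\frac{r-1}2}e^{(2\rho-\psi)(y)}\int_{\GaG}f_1(xa_y)f_2(x)\,dx\\
 =\kappa_u\,e^{-I(y)/(2t)}\,m^{\BR}_{\iota(u)}(f_1)\,m^{\BR_*}_u(f_2)+o(1).
\end{multline*}
\end{thm}

Theorem \ref{t:unif} also contains the refinement on which the counting
results of \cite{ELO} are based. That refinement concerns $y=Tu+\sqrt T\,v$ with
$v\in\ker\psi$, normalized by $T^{(r-1)/2}$. For fixed $v$ we have $t/T\to1$ and
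$I(y)=TI(v)$, so the limit acquires the factor $e^{-I(v)/2}$. Since
$T=\psi(y)/\psi(u)\ll\rho_u(y)$ for $y\in\fa^+$, the normalized matrix
coefficient is also bounded over all $(T,v)$ with $y\in\fa^+$.

\medskip
\noindent{\bf Equidistribution of Cartan data.}
For each $\ga\in\Ga$ fix a decomposition $\ga=k_\ga a_{\mu(\ga)}l_\ga^{-1}$ with
$k_\ga,l_\ga\in K$. Write $g^+=gP$ and $g^-=gw_0P$, where $w_0\in K$ represents
the longest element of the Weyl group. We obtain Theorem \ref{t:unif} from a
local limit theorem for the group itself, with the same $\kappa_u$ and $I$.

\begin{thm}\label{t:llt}
Let $\Phi\in C_c(\F\times\F\times\fa)$. As $y\to\infty$ in $\fa^+$, with
$t=\rho_u(y)$,
\begin{multline*}
 t^{\frac{r-1}2}\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}\,
 \Phi(k_\ga^+,l_\ga^-,\mu(\ga)-y)\\
 =\kappa_u\,e^{-I(y)/(2t)}\int\Phi(\xi,\xi',b)\,d\nu(\xi)\,d\nu'(\xi')\,db+o(1).
\end{multline*}
\end{thm}

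Statements of this kind are known as \emph{consequences} of local mixing; see
Chow--Oh \cite[Theorem 6.1]{CO} and Edwards--Lee--Oh \cite[Theorem 1.1]{ELO3}.
Here the implication runs the other way.

\medskip
\noindent{\bf On the proofs.}
The existing proof of Theorem \ref{t:main} has two parts. The first is local
mixing for the Bowen--Margulis--Sullivan measure, due to Thirion \cite{Th},
Sambarino \cite{Sa1,Sa2} and Chow--Sarkar \cite{CS}. For a general Anosov group
it relies on the metric Anosov flow of \cite{BCLS}, a reparametrization theorem,
a Markov section, thermodynamic formalism and the regularity of $\psi_\Ga$
\cite{PS}. It ends with spectral perturbation and Fourier inversion. The second
part \cite[Sections 4--6]{ELO} passes to Haar measure by Roblin's transverse
intersection method, through two equidistribution theorems for horospheres. The
recent extension \cite{ELO2} follows the same plan.

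Of all this we keep only the spectral perturbation and the Fourier inversion,
and we carry out both below. The other steps are replaced by three
observations.
\begin{enumerate}
\item Let $\cP_\phi$ be the Poincar\'e series with exponent $\phi\in\fa^*_\C$,
regarded as a functional on Lipschitz functions on $\La$. It is invariant under
the $\phi$-weighted action of each element of $\Ga$, up to an error which is
holomorphic across $\re\phi=\psi$.
\item Summing these identities against \emph{any} partition of unity gives
$\cP_\phi\circ(1-L_\phi)=E_\phi$, with $L_\phi$ a transfer operator and $E_\phi$
holomorphic. The iterates of $L_\phi$ need not enumerate $\Ga$, so no Markov
property is required. We use contracting elements to make $1-L_\phi$ Fredholm.
We also give a small constant weight to a generating set, so that irreducibility
and aperiodicity follow at once from Benoist's theorems.
\item After unfolding, the contribution of $\ga$ to the matrix coefficient is
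asymptotically $e^{-2\rho(y)}$ times a fixed continuous function of
$(k_\ga^+,l_\ga^-,\mu(\ga)-y)$. The Burger--Roblin measures appear when this
function is integrated.
\end{enumerate}
All that we use about $\Ga$ is listed in Theorems
\ref{t:anosov}--\ref{t:quint}. From \cite{ELO} we take only definitions.

Several of the ideas are classical. Observation (1) is a quantitative form of
the computation by which Patterson \cite{Pa} and Quint \cite{Q2} show that their
measures are conformal. Covering the limit set by regions of expansion is due to
Sullivan \cite{Su}, and transfer operators built from overlapping weighted
contractions were studied by Ruelle \cite{Ru}. Counting orbit points with
transfer operators goes back to Lalley \cite{Lal}. The Fourier argument in
Section \ref{s:llt} is that of multidimensional renewal theory (\cite{Bab},
\cite{BL}, \cite{Th}), with Breiman's choice of test functions
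\cite[Chapter 10]{Br}. Guedes Bonthonneau, Lefeuvre and Weich \cite{GLW} have
continued Poincar\'e series of Anosov groups meromorphically to all of
$\fa^*_\C$ by microlocal methods. We need, and prove, only a continuation
slightly past $\re\phi=\psi$.

\medskip
\noindent{\bf Organization.}
Section \ref{s:pre} states the background. Observation (1) is proved in Section
\ref{s:conf}, and (2) is used in Section \ref{s:pole} to find the leading pole.
Theorem \ref{t:llt} is proved in Section \ref{s:llt} and Theorem \ref{t:unif} in
Section \ref{s:haar}.

\section{Anosov groups and their measures}\label{s:pre}

Let $A=\exp\fa$. Let $N$ and $N^+$ be the unipotent subgroups attached to the
positive and to the negative roots respectively, so that $P=MAN$. We give
$\F=K/M$ a $K$-invariant Riemannian distance $d$ and the $K$-invariant
probability measure $m_o$. The norm on $\fa$ is chosen so that $\|\mu(g)\|$ is
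the distance from $K$ to $gK$ in $G/K$. We have $\mu(g^{-1})=\iota\mu(g)$,
$\rho\circ\iota=\rho$, $\psi_\Ga\circ\iota=\psi_\Ga$ and \cite[Lemma 2.3]{Kas}
\begin{equation}\label{e:mu}
 \|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|.
\end{equation}
Fix $C_0$ such that $\|b\|\le C_0\rho_u(b)$ for all $b\in\fa^+$.

The Iwasawa cocycle $\sigma:G\times\F\to\fa$ is defined by
$gk\in Ka_{\sigma(g,k^+)}N$ for $k\in K$. It is smooth and satisfies
$\sigma(gg',\xi)=\sigma(g,g'\xi)+\sigma(g',\xi)$. The Jacobian of $g$ at
$\xi\in\F$ is $e^{-2\rho(\sigma(g,\xi))}$.

\medskip
\noindent{\bf Limit set and limit cone.}
The Anosov condition enters only through finite generation, uniform regularity
and expansion at the limit set.

\begin{thm}[{\cite[Theorem 1.5]{GW}, \cite[Theorem 1.1]{KLP}}]\label{t:anosov}
The group $\Ga$ has a finite symmetric generating set $S$, and the following
hold.
\begin{enumerate}
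\item There are $c,c'>0$ such that $\alpha(\mu(\ga))\ge c\|\mu(\ga)\|-c'$ for
all $\ga\in\Ga$ and all positive roots $\alpha$.
\item For each $\zeta\in\La$ there is $s\in\Ga$ whose derivative at
$s^{-1}\zeta\in\F$ has norm less than $1/2$.
\end{enumerate}
\end{thm}

The next two theorems hold for every Zariski dense discrete subgroup.

\begin{thm}[Benoist \cite{Be1,Be2}]\label{t:benoist}
\leavevmode
\begin{enumerate}
\item The set $\La$ is Zariski dense in $\F$, and $\Ga$ acts minimally on it.
\item The vectors $\sigma(\ga,\xi)$ with $\ga\in\Ga$, $\xi\in\La$ and
$\ga\xi=\xi$ generate a dense subgroup of $\fa$.
\end{enumerate}
\end{thm}

Part (2) is usually stated for the Jordan projections of the loxodromic elements
of $\Ga$. These are the values of $\sigma$ at the attracting fixed points.

A \emph{Patterson--Sullivan measure} for $\psi\in\fa^*$ is a probability measure
$\nu$ on $\La$ such that
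\begin{equation}\label{e:conf}
 \int e^{-\psi(\sigma(s,\xi))}f(s\xi)\,d\nu(\xi)=\nu(f)
 \qquad(s\in\Ga,\ f\in C(\La)).
\end{equation}
By minimality, its support is all of $\La$.

\begin{thm}[Quint \cite{Q1,Q2}]\label{t:quint}
\leavevmode
\begin{enumerate}
\item For $\phi\in\fa^*$, the series $\sum_\ga e^{-\phi(\mu(\ga))}$ converges if
$\phi>\psi_\Ga$ on $\fa^+\smallsetminus\{0\}$, and diverges if $\phi<\psi_\Ga$ at
some point.
\item Let $u\in\inte\cL_\Ga$. Then $\psi_\Ga(u)>0$, there is a linear form
$\psi\ge\psi_\Ga$ with $\psi(u)=\psi_\Ga(u)$, and every such form admits a
Patterson--Sullivan measure.
\end{enumerate}
\end{thm}

We keep $u,\psi,\nu,\nu'$ as in the introduction. Note that
$(\iota u,\psi\circ\iota,\nu',\nu)$ satisfies the same assumptions.

\medskip
\noindent{\bf Burger--Roblin measures.}
For $g\in G$ put $b^\pm=\sigma(g,e^\pm)$; this is the Busemann function
$\beta_{g^\pm}(e,g)$ of \cite{ELO}. By definition \cite[Section 3]{ELO},
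$m^{\BR}_{\iota(u)}$ and $m^{\BR_*}_u$ are the $M$-invariant measures on $\GaG$
induced by the $\Ga$-invariant measures
\begin{align*}
 d\tilde m^{\BR}(gM)&=e^{2\rho(b^+)+\psi(\iota b^-)}\,
 dm_o(g^+)\,d\nu'(g^-)\,db^-,\\
 d\tilde m^{\BR_*}(gM)&=e^{\psi(b^+)+2\rho(b^-)}\,
 d\nu(g^+)\,dm_o(g^-)\,db^+
\end{align*}
on $G/M$. We rewrite them in Iwasawa coordinates. By the Jacobian formula, the
measure $d\bar n=e^{2\rho(\sigma(g\bar n,e^+))}dm_o(g\bar ne^+)$ on $N^+$ does not
depend on $g\in G$. It is therefore a Haar measure. The same holds for
$dn=e^{2\rho(\sigma(gn,e^-))}dm_o(gne^-)$ on $N$. For $g=la_b\bar n\in KAN^+$ we
have $(g^-,b^-)=(l^-,-\iota b)$, and for $g=ka_bn\in KAN$ we have
$(g^+,b^+)=(k^+,b)$. Hence, for right $M$-invariant $F\in C_c(G)$,
\begin{equation}\label{e:BR}
\begin{aligned}
 \tilde m^{\BR}(F)&=\int F(la_b\bar n)\,e^{-\psi(b)}\,d\bar n\,db\,d\nu'(l^-),\\
 \tilde m^{\BR_*}(F)&=\int F(ka_bn)\,e^{\psi(b)}\,dn\,db\,d\nu(k^+).
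\end{aligned}
\end{equation}

The product map identifies $A\times N^+\times N\times M$ with an open subset of
$G$ of full measure. On it, a Haar measure of $G$ is given by
\cite[Theorem 8.32]{Kn}
\begin{equation}\label{e:haar}
 dg=db\,d\bar n\,dn\,dm\qquad(g=a_b\bar nnm),
\end{equation}
where $dm$ has mass one. We use this normalization; any other only rescales
$\kappa_u$.

\section{Almost conformality of Poincar\'e series}\label{s:conf}

For $\ga\in\Ga$, let $\xi_\ga$ be a point of $\La$ nearest to $k_\ga^+$, and put
$\e_\ga=e^{-c\|\mu(\ga)\|}$ with $c$ as in Theorem \ref{t:anosov}. Then
$\e_{\ga^{-1}}=\e_\ga$. For fixed $s$, \eqref{e:mu} gives
$\e_{s\ga}\asymp\e_{\ga s}\asymp\e_\ga$. Estimates such as the following are
well known; we include the proof.

\begin{lem}\label{l:cartan}
Fix $s\in\Ga$. Uniformly in $\ga\in\Ga$, each of
\[
 d(\xi_\ga,k_\ga^+),\quad d(\xi_{s\ga},s\xi_\ga),\quad d(\xi_{\ga s},\xi_\ga),
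 \quad\|\mu(s\ga)-\mu(\ga)-\sigma(s,\xi_\ga)\|
\]
is $O(\e_\ga)$.
\end{lem}

\begin{proof}
Write $a=a_{\mu(\ga)}$. By Theorem \ref{t:anosov}(1), the elements
$a\bar na^{-1}$ and $a^{-1}na$ are within $O(\e_\ga)$ of the identity when
$\bar n\in N^+$ and $n\in N$ stay bounded. Thus, if $\Omega\subset N^+$ is a
bounded open set and $U_\ga=l_\ga\Omega e^+$, then
\begin{equation}\label{e:contract}
 d(\ga\xi,k_\ga^+)=O(\e_\ga)\qquad(\xi\in U_\ga).
\end{equation}
For every $l\in K$ the Zariski open set $lN^+e^+$ meets $\La$. Since $K$ is
compact, we can take $\Omega$ so large that every $l\Omega e^+$ meets $\La$.
Applying \eqref{e:contract} to a point of $U_\ga\cap\La$ gives the first
estimate.

Enlarge $\Omega$ until $m_o(\Omega e^+)$ is so close to $1$ that
$U_\ga\cap U_{s\ga}\cap sU_{\ga s}\ne\emptyset$ for every $\ga$, and take $\xi$ in
this intersection. By \eqref{e:contract}, the three points $k_\ga^+$,
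$s^{-1}k_{s\ga}^+$ and $k_{\ga s}^+$ are within $O(\e_\ga)$ of $\ga\xi$. Together
with the first estimate, this gives the second and the third.

Finally write $sk_\ga=ka_bn\in KAN$, where $b=\sigma(s,k_\ga^+)$ and $n$ are
bounded. Then $s\ga=ka_{b+\mu(\ga)}(a^{-1}na)l_\ga^{-1}$, and
$b+\mu(\ga)\in\fa^+$ for all but finitely many $\ga$. By \eqref{e:mu},
$\mu(s\ga)=\mu(\ga)+b+O(\e_\ga)$. The first estimate gives
$b=\sigma(s,\xi_\ga)+O(\e_\ga)$.
\end{proof}

Let $\cB$ be the space of Lipschitz functions $\La\to\C$, with the norm
$\|f\|=\|f\|_\infty+\Lip(f)$. For $\phi\in\fa^*_\C$, $s\in\Ga$ and $f,f'\in\cB$,
set
\[
 \pi_\phi(s)f(\xi)=e^{-\phi(\sigma(s,\xi))}f(s\xi),\qquad
 \cP_\phi(f,f')=\sum_{\ga\in\Ga}e^{-\phi(\mu(\ga))}f(\xi_\ga)f'(\xi_{\ga^{-1}}).
\]
The operator $\pi_\phi(s)$ is bounded on $\cB$ and holomorphic in $\phi$. We call
$\phi$ \emph{convergent} if $\sum_\ga e^{-\re\phi(\mu(\ga))}<\infty$.

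By a \emph{transfer operator} we mean a family of the form
\begin{equation}\label{e:L}
 L_\phi f=\sum_j\pi_\phi(s_j)(p_jf),
\end{equation}
where the sum is finite, $s_j\in\Ga$ (repetitions are allowed), and the
$p_j\in\cB$ are nonnegative with $\sum_jp_j=1$. By \eqref{e:conf}, every transfer
operator satisfies
\begin{equation}\label{e:Lnu}
 \nu(L_\psi f)=\nu(f),\qquad|L_{\psi+i\theta}f|\le L_\psi|f|\quad(\theta\in\fa^*).
\end{equation}

\begin{prop}\label{p:key}
Fix a transfer operator $L$ and $f'\in\cB$. There is a holomorphic map
$\phi\mapsto E_\phi\in\cB^*$ on the tube $\|\re\phi-\psi\|<c$ such that, for all
convergent $\phi$ in this tube and all $f\in\cB$,
\[
 \cP_\phi\big((1-L_\phi)f,f'\big)=E_\phi(f).
\]
\end{prop}

\begin{proof}
Since $(1-L_\phi)f=\sum_j(1-\pi_\phi(s_j))(p_jf)$, it is enough to treat
$1-\pi_\phi(s)$ for a single $s\in\Ga$. Replace $\ga$ by $s\ga$ in the series
$\cP_\phi(f,f')$. This shows that $\cP_\phi(f-\pi_\phi(s)f,f')$ is the sum over
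$\ga$ of
\[
 e^{-\phi(\mu(s\ga))}f(\xi_{s\ga})f'(\xi_{\ga^{-1}s^{-1}})
 -e^{-\phi(\mu(\ga)+\sigma(s,\xi_\ga))}f(s\xi_\ga)f'(\xi_{\ga^{-1}}).
\]
By Lemma \ref{l:cartan}, this difference is
$O\big(e^{-\re\phi(\mu(\ga))-c\|\mu(\ga)\|}\|f\|\big)$, locally uniformly in
$\phi$. On a compact subset of the tube it is therefore
$O\big(e^{-(\psi+\e\rho)(\mu(\ga))}\|f\|\big)$ for some $\e>0$. By Theorem
\ref{t:quint}(1), the series of differences converges in $\cB^*$, locally
uniformly on the whole tube.
\end{proof}

\section{Transfer operators and the leading pole}\label{s:pole}

We now choose $L$ so that $1-L_\phi$ can be inverted. We use Hennion's theorem
\cite{He} in the following form. Suppose that an operator $T$ on $\cB$ satisfies
$\|T^nf\|\le r_n\|f\|+R_n\|f\|_\infty$ for all $n$ and $f$. Since the unit ball
of $\cB$ is compact for $\|\cdot\|_\infty$, every spectral value $z$ of $T$ with
$|z|>\liminf r_n^{1/n}$ is then an isolated eigenvalue of finite algebraic
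multiplicity. In particular, $z-T$ is Fredholm of index zero whenever
$|z|>\liminf r_n^{1/n}$.

\begin{lem}\label{l:choice}
For each $\theta\in\fa^*$ there is a transfer operator \eqref{e:L} such that
\begin{enumerate}
\item[(a)] $1-L_{\psi+i\theta}$ is Fredholm of index zero on $\cB$;
\item[(b)] every $s\in S$ occurs as some $s_j$ with $p_j$ a positive constant;
\item[(c)] $\sum_jp_j(\zeta)\,\rho(\sigma(s_j,s_j^{-1}\zeta))>0$ for all
$\zeta\in\La$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{t:anosov}(2) and compactness, there are finitely many
$s_j\in\Ga$ and open balls $V_j\subset\F$ such that $s_j$ is $\frac12$-Lipschitz
on $V_j$ and the sets $s_jV_j$ cover $\La$. Let $(\chi_j)$ be a Lipschitz
partition of unity on $\La$ subordinate to this cover, and put
$T_\phi f=\sum_j\pi_\phi(s_j)(\chi_jf)$.

Let $\re\phi=\psi$. We have
$T_\phi^nf=\sum_{\mathbf j}c_{\mathbf j}\cdot(f\circ s_{\mathbf j})$, where
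$\mathbf j=(j_1,\dots,j_n)$, $s_{\mathbf j}=s_{j_n}\cdots s_{j_1}$ and
\[
 c_{\mathbf j}(\xi)=e^{-\phi(\sigma(s_{\mathbf j},\xi))}\,
 \chi_{j_1}(s_{j_1}\xi)\,\chi_{j_2}(s_{j_2}s_{j_1}\xi)\cdots
 \chi_{j_n}(s_{\mathbf j}\xi).
\]
The map $s_{\mathbf j}$ is $2^{-n}$-Lipschitz on $\{c_{\mathbf j}\ne0\}$. Hence,
for distinct $\xi,\xi'\in\La$,
\[
 \frac{|c_{\mathbf j}(\xi)f(s_{\mathbf j}\xi)
 -c_{\mathbf j}(\xi')f(s_{\mathbf j}\xi')|}{d(\xi,\xi')}
 \le2^{-n}|c_{\mathbf j}(\xi)|\Lip(f)+\Lip(c_{\mathbf j})\|f\|_\infty;
\]
if $c_{\mathbf j}$ vanishes at $\xi$ or at $\xi'$, the last term alone is a bound.
As $\sum_{\mathbf j}|c_{\mathbf j}|=T_\psi^n1$, we obtain
\[
 \|T_\phi^nf\|\le2^{-n}\|T_\psi^n1\|_\infty\|f\|+R_n(\phi)\|f\|_\infty .
\]
Let $R=\limsup\|T_\psi^n1\|_\infty^{1/n}$. The spectral radius of $T_\psi$ on
$\cB$ is at least $R$. If $R>1$, Hennion's theorem thus gives an eigenvalue of
$T_\psi$ of modulus greater than $1$. This is impossible, because
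$\nu(|T_\psi f|)\le\nu(|f|)$ by \eqref{e:Lnu} and $\nu$ has full support. So
$R\le1$, and $1-T_{\psi+i\theta}$ is Fredholm of index zero.

Now put
\[
 L_\phi=(1-\e)T_\phi+\frac\e{|S|}\sum_{s\in S}\pi_\phi(s),\qquad 0<\e<1.
\]
This is a transfer operator satisfying (b). For small $\e$ it satisfies (a),
since the Fredholm operators of index zero form an open set. The Jacobian of
$s_j$ on $V_j$ is at most $\frac12$, so $2\rho(\sigma(s_j,\cdot))\ge\log2$ there.
This gives (c) for small $\e$.
\end{proof}

\begin{lem}\label{l:kernel}
Let $\theta$ and $L$ be as in Lemma \ref{l:choice}. If $\theta\ne0$, then
$1-L_{\psi+i\theta}$ is invertible. If $\theta=0$, then $1$ is an isolated,
algebraically simple eigenvalue of $L_\psi$. Its spectral projection is
$f\mapsto\nu(f)h$, where $h>0$ and $\nu(h)=1$.
\end{lem}

\begin{proof}
Suppose that $L_{\psi+i\theta}f=f\ne0$. By \eqref{e:Lnu}, $|f|\le L_\psi|f|$ and
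the two sides have the same integral, so $|f|=L_\psi|f|$. By (b) the zero set of
$f$ is then $\Ga$-invariant, and by minimality it is empty. We are also in the
case of equality in the triangle inequality, so every nonzero term of the sum
$L_{\psi+i\theta}f(\xi)$ has the same argument as $f(\xi)$. Thus
\[
 \frac{f(s\xi)}{|f(s\xi)|}=e^{i\theta(\sigma(s,\xi))}\frac{f(\xi)}{|f(\xi)|}
 \qquad(\xi\in\La)
\]
for all $s\in S$, and by the cocycle identity for all $s\in\Ga$. It follows that
$\theta(\sigma(\ga,\xi))\in2\pi\mathbb Z$ whenever $\ga\xi=\xi$. By Theorem
\ref{t:benoist}(2), $\theta=0$. Together with (a), this proves the first
assertion.

Let $\theta=0$. The range of $1-L_\psi$ lies in $\ker\nu$, so by (a) the kernel
is nonzero. A nonzero element $f$ of the kernel vanishes nowhere. Hence the
kernel is a line, spanned by $h=|f|/\nu(|f|)$. By (a) again, the range equals
$\ker\nu$. So $\cB=\C h\oplus\ker\nu$, and $1-L_\psi$ is invertible on $\ker\nu$.
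\end{proof}

Take the operator $L$ associated with $\theta=0$. By analytic perturbation theory
\cite[Chapter VII]{Kato}, for $\phi$ near $\psi$ the operator $L_\phi$ has a simple
eigenvalue $\lambda(\phi)$ near $1$, with spectral projection $\Pi_\phi$. Both are
holomorphic in $\phi$ and real for real $\phi$. Wherever $\lambda(\phi)\ne1$,
\begin{equation}\label{e:res}
 (1-L_\phi)^{-1}=\frac{\Pi_\phi}{1-\lambda(\phi)}+Q_\phi,
\end{equation}
with $Q_\phi$ holomorphic in a full neighborhood of $\psi$.

\begin{lem}\label{l:deriv}
We have $d\lambda_\psi(\rho)<0$, and $d^2\lambda_\psi(w,w)>0$ for every nonzero
$w\in\fa^*$.
\end{lem}

\begin{proof}
Let $\mathbb E$ denote integration over pairs $(j,\xi)$ against the probability
measure $\pi_\psi(s_j)(p_jh)(\xi)\,d\nu(\xi)$. Since $L_\psi h=h$, the law of $\xi$
is $h\,d\nu$. By \eqref{e:conf}, the law of $(j,s_j\xi)$ is $p_jh\,d\nu$, so
$s_j\xi$ has law $h\,d\nu$ as well. Writing
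$\Delta\eta(j,\xi)=\eta(s_j\xi)-\eta(\xi)$, we get $\mathbb E\,\Delta\eta=0$ for all
$\eta\in C(\La)$.

For small real $\tau$, the eigenfunction $\Pi_{\psi+\tau w}h$ is positive. Write
it as $he^{\eta_\tau}$, with $\eta_0=0$. Dividing the eigenvalue equation by
$e^{\eta_\tau}$ and integrating against $\nu$ gives
\[
 \lambda(\psi+\tau w)
 =\mathbb E\exp\big(\Delta\eta_\tau-\tau w(\sigma(s_j,\xi))\big).
\]
Differentiate at $\tau=0$. With $\dot\eta=\partial_\tau\eta_\tau|_{\tau=0}$, we
find
\[
 d\lambda_\psi(w)=-\mathbb E\,w(\sigma(s_j,\xi)),\qquad
 d^2\lambda_\psi(w,w)
 =\mathbb E\Big[\big(\Delta\dot\eta-w(\sigma(s_j,\xi))\big)^2\Big].
\]
For $w=\rho$ the first quantity is negative by (c). If the second vanishes, then
(b) gives $w(\sigma(s,\xi))=\dot\eta(s\xi)-\dot\eta(\xi)$ on $\La$ for all
$s\in S$, hence for all $s\in\Ga$. Theorem \ref{t:benoist}(2) then forces $w=0$.
\end{proof}

Let $W=\{w\in\fa^*:w(u)=0\}$, so that $\fa^*=\R\rho_u\oplus W$. For $f,f'\in\cB$
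put
\[
 Z(z,w)=\cP_{\psi+z\rho_u+w}(f,f')\qquad(z\in\C,\ w\in W_\C).
\]
By Theorem \ref{t:quint}(1), this series converges absolutely, and is
holomorphic, on the set $\re z>C_0\|\re w\|$.

\begin{prop}\label{p:pole}
The function $Z$ extends holomorphically to a neighborhood of each nonzero point
of $i\R\times iW$. Near the origin,
\begin{equation}\label{e:pole}
 Z(z,w)=\frac{C(w)}{z-q(w)}+Z_0(z,w)
\end{equation}
with $C$, $q$, $Z_0$ holomorphic, and
\[
 q(w)=\tfrac12H(w)+O(\|w\|^3),\qquad C(0)=c_0\,\nu(f)\,\nu'(f').
\]
Here $H$ is a positive definite quadratic form on $W$ and $c_0>0$. Neither
depends on $f$ or $f'$.
\end{prop}

\begin{proof}
Write $\phi=\psi+z\rho_u+w$. By Proposition \ref{p:key},
\[
 Z(z,w)=E_\phi\big((1-L_\phi)^{-1}f\big)
\]
for every convergent $\phi$ in the tube at which $1-L_\phi$ is invertible. Near
$\psi+i\theta$ with $\theta\ne0$, use the operator associated with $\theta$. By
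Lemma \ref{l:kernel}, the right side is holomorphic there.

Near $\psi$, use the operator associated with $\theta=0$. Since
$d\lambda_\psi(\rho_u)\ne0$, the implicit function theorem gives
$1-\lambda(\phi)=(z-q(w))D(z,w)$, with $q$ and $D$ holomorphic, $q(0)=0$ and $D$
nowhere zero. Now \eqref{e:res} gives \eqref{e:pole}, where $C(w)$ is the value of
$E_\phi(\Pi_\phi f)/D(z,w)$ at $z=q(w)$. The identity \eqref{e:pole} holds at all
points of a fixed neighborhood of the origin at which $\phi$ is convergent and
$z\ne q(w)$.

To identify $q$, take $f=f'=1$ and a small real $w$. Then $z\mapsto Z(z,w)$ is a
Dirichlet series with positive coefficients. Its abscissa of convergence
$\delta(w)$ is at most $C_0\|w\|$. It is at least $0$ by Theorem \ref{t:quint}(1),
because $\phi(u)=\psi_\Ga(u)+z$. By Landau's theorem
\cite[Chapter II, Theorem 5b]{Wi}, such a series has no holomorphic extension to a
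neighborhood of its abscissa. Comparing with \eqref{e:pole}, we conclude that
\[
 q(w)=\delta(w)\ge0\quad\text{and}\quad C(w)\ne0\qquad(f=f'=1).
\]
So $q|_W$ has a minimum at $0$, and $dq_0=0$. Differentiating the identity
$\lambda(\psi+q(w)\rho_u+w)=1$ twice now gives
\[
 H(w):=d^2q_0(w,w)=-\,d^2\lambda_\psi(w,w)/d\lambda_\psi(\rho_u).
\]
This is positive definite by Lemma \ref{l:deriv}.

It remains to compute $C(0)$ for general $f,f'$. By \eqref{e:pole}, it equals
\[
 B(f,f'):=\lim_{z\downarrow0}z\,\cP_{\psi+z\rho_u}(f,f').
\]
The number $c_0:=B(1,1)$ is nonnegative, and we have just seen that it is not
zero. Since $\Pi_\psi f=\nu(f)h$, we have $B(f,f')=\nu(f)B(1,f')$. Replacing $\ga$
by $\ga^{-1}$ shows that
$\cP_{\psi+z\rho_u}(f,f')=\cP_{\psi\circ\iota+z\rho_u}(f',f)$. The same argument
for $(\iota u,\psi\circ\iota,\nu')$ therefore gives $B(f,f')=\nu'(f')B(f,1)$. Hence
$B(f,f')=c_0\nu(f)\nu'(f')$.
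\end{proof}

\section{Equidistribution of Cartan data}\label{s:llt}

Write $\theta\in\fa^*$ as $\tau\rho_u+\omega$ with $\tau\in\R$ and $\omega\in W$.
For a Schwartz function $g$ on $\fa$, put
$\hat g(\theta)=\int g(b)e^{i\theta(b)}db$. Normalize the Haar measure $d\omega$ on
$W$ so that $g(b)=\iint\hat g(\theta)e^{-i\theta(b)}d\tau\,d\omega$; when $r=1$ it
is a point mass. We define $\kappa_u$ and the quadratic form $I$ by the Gaussian
integral
\begin{equation}\label{e:gauss}
 2\pi c_0\int_We^{-H(\omega)/2+i\omega(b)}\,d\omega=\kappa_u\,e^{-I(b)/2}
 \qquad(b\in\fa).
\end{equation}
Since $H$ is positive definite on $W=(\fa/\R u)^*$, we have $\kappa_u>0$, and
$I\ge0$ vanishes exactly on $\R u$.

\medskip
\noindent{\bf Proof of Theorem \ref{t:llt}.}
It suffices to let $y\to\infty$ along a sequence for which $e^{-I(y)/(2t)}$ has a
limit $J\in[0,1]$. Fix nonnegative $f,f'\in\cB$, and consider the positive measure
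\[
 \mathsf n_y=\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}f(\xi_\ga)f'(\xi_{\ga^{-1}})\,
 \delta_{\mu(\ga)-y}
\]
on $\fa$. The main point is to show that, for $g\in C_c(\fa)$,
\begin{equation}\label{e:goal}
 t^{\frac{r-1}2}\,\mathsf n_y(g)\longrightarrow
 \kappa_uJ\,\nu(f)\,\nu'(f')\int g\,db.
\end{equation}

\emph{Step 1: Fourier inversion.} First let $g$ be a Schwartz function with
$\hat g\in C_c^\infty(\fa^*)$. For $\e>0$,
\begin{align*}
 \Sigma_\e&:=\sum_{\ga}e^{-(\psi+\e\rho_u)(\mu(\ga))}
 f(\xi_\ga)f'(\xi_{\ga^{-1}})\,g(\mu(\ga)-y)\\
 &\phantom{:}=\iint\hat g(\theta)\,e^{i\theta(y)}\,Z(\e+i\tau,i\omega)\,
 d\tau\,d\omega .
\end{align*}
Choose $\beta\in C_c^\infty(W)$ equal to $C(i\omega)$ near $0$, with support so
small that $\re q(i\omega)\le-H(\omega)/4$ on it. By Proposition \ref{p:pole}, the
difference
\[
 Z(\e+i\tau,i\omega)-\frac{\beta(\omega)}{\e+i\tau-q(i\omega)}
\]
extends to a smooth function of $(\e,\theta)\in[0,\infty)\times\fa^*$. As
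$\e\to0$, its contribution to $\Sigma_\e$ tends to the value at $y$ of the Fourier
transform of a fixed function in $C_c^\infty(\fa^*)$. This is $O(t^{-r})$.

For the remaining term, use $\theta(y)=\tau t+\omega(y)$ and
$1/z=\int_{-\infty}^te^{-(t-v)z}\,dv$, valid for $\re z>0$. Its contribution is
\[
 \int_W\int_{-\infty}^tg^\flat(v,\omega)\,\beta(\omega)\,
 e^{(t-v)(q(i\omega)-\e)}\,e^{i\omega(y)}\,dv\,d\omega,
\]
where $g^\flat(v,\omega)=\int\hat g(\tau\rho_u+\omega)e^{i\tau v}\,d\tau$. The
function $g^\flat$ decays faster than any power of $v$, uniformly in $\omega$, and
$\int g^\flat(v,0)\,dv=2\pi\int g\,db$. We may therefore let $\e\to0$, and discard
the range $v>t/2$ at the cost of $O(t^{-r})$. After replacing $\omega$ by
$\omega/\sqrt t$, what is left is $t^{-(r-1)/2}$ times
\[
 \int_W\int_{\R}\Big[\mathbf 1_{v\le t/2}\;
 g^\flat\big(v,\tfrac\omega{\sqrt t}\big)\,\beta\big(\tfrac\omega{\sqrt t}\big)\,
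 e^{(t-v)q(i\omega/\sqrt t)}\Big]\,e^{i\omega(y/\sqrt t)}\,dv\,d\omega .
\]
The bracket is $O\big((1+v^2)^{-1}e^{-H(\omega)/8}\big)$. As $t\to\infty$ it
converges pointwise, hence in $L^1$, to $g^\flat(v,0)\,C(0)\,e^{-H(\omega)/2}$. By
\eqref{e:gauss} and the value of $C(0)$,
\begin{equation}\label{e:band}
 t^{\frac{r-1}2}\lim_{\e\to0}\Sigma_\e
 =\kappa_u\,e^{-I(y)/(2t)}\,\nu(f)\,\nu'(f')\int g\,db+o(1).
\end{equation}

\emph{Step 2: compactly supported test functions.} Now let $g\in C_c(\fa)$. Choose
a Schwartz function $g_0\ge0$ with $\hat g_0\in C_c^\infty$ which is positive on the
support of $g$. For instance, take $g_0=|g_1|^2$ with $\hat g_1$ a narrow bump at
$0$. The limit of $\Sigma_\e$ for $g_0$ is finite, so by monotone convergence
$g_0\mathsf n_y$ is a finite measure. By dominated convergence, the limit of
$\Sigma_\e$ for $g_0e^{i\theta}$ is $\mathsf n_y(g_0e^{i\theta})$, for each
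$\theta\in\fa^*$. Thus \eqref{e:band} says that the Fourier transforms of the
positive measures $t^{(r-1)/2}g_0\mathsf n_y$ converge pointwise to that of
$\kappa_uJ\nu(f)\nu'(f')\,g_0\,db$. By L\'evy's continuity theorem, the measures
converge weakly. Testing against $g/g_0\in C_c(\fa)$ gives \eqref{e:goal}.

\emph{Step 3: conclusion.} Taking $f=f'=1$ in \eqref{e:goal} shows that, for each
$R>0$,
\begin{equation}\label{e:mass}
 t^{\frac{r-1}2}\sum_{\|\mu(\ga)-y\|\le R}e^{-\psi(\mu(\ga))}=O(1).
\end{equation}
On $\La\times\La\times\fa$, the function $\Phi$ is a uniform limit of linear
combinations of products $f\otimes f'\otimes g$ supported in one compact set. So
\eqref{e:goal} and \eqref{e:mass} prove the theorem with
$(\xi_\ga,\xi_{\ga^{-1}})$ in place of $(k_\ga^+,l_\ga^-)$. For all but finitely
many $\ga$ the vector $\mu(\ga)$ is regular, and then $l_\ga^-=k_{\ga^{-1}}^+$. By
Lemma \ref{l:cartan}, the two pairs are thus within $O(\e_\ga)$ of each other. By
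\eqref{e:mass} and the uniform continuity of $\Phi$, exchanging them costs $o(1)$.
\qed

\section{Haar mixing}\label{s:haar}

Let $f_1,f_2\in C_c(\GaG)^M$. Write $f_j(\Ga g)=\sum_\ga F_j(\ga g)$ with
$F_j\in C_c(G)$ right $M$-invariant. Unfolding gives
\begin{equation}\label{e:unfold}
 \int_{\GaG}f_1(xa_y)f_2(x)\,dx
 =\sum_{\ga\in\Ga}\int_GF_1(\ga^{-1}ga_y)F_2(g)\,dg.
\end{equation}
For $k,l\in K$ and $b\in\fa$, set
\[
 \Phi(k^+,l^-,b)=\int_{\fa\times N^+\times N}
 F_1(la_{b'-b}\bar n)\,F_2(ka_{b'}n)\,db'\,d\bar n\,dn .
\]
The integral depends only on $kM$, $lM$ and $b$, because $F_1$ and $F_2$ are
$M$-invariant. By the Iwasawa decompositions, $\Phi\in C_c(\F\times\F\times\fa)$.
Substituting $b''=b'-b$ and comparing with \eqref{e:BR}, we get
\begin{equation}\label{e:product}
 \int e^{\psi(b)}\,\Phi(\xi,\xi',b)\,d\nu(\xi)\,d\nu'(\xi')\,db
 =m^{\BR}_{\iota(u)}(f_1)\,m^{\BR_*}_u(f_2).
\end{equation}

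\begin{lem}\label{l:term}
Let $R>0$. As $y\to\infty$ in $\fa^+$, uniformly over $\ga\in\Ga$ with
$\|\mu(\ga)-y\|\le R$,
\[
 e^{2\rho(y)}\int_GF_1(\ga^{-1}ga_y)F_2(g)\,dg
 =\Phi(k_\ga^+,l_\ga^-,\mu(\ga)-y)+o(1).
\]
\end{lem}

\begin{proof}
We need only consider those $y$ for which such a $\ga$ exists. By Theorem
\ref{t:anosov}(1), $\alpha(y)\to\infty$ along them for every positive root
$\alpha$. Put $b=\mu(\ga)-y$. After replacing $g$ by $k_\ga g$, the integrand is
$F_1(l_\ga a_{-b}\,a_{-y}ga_y)F_2(k_\ga g)$. Use the coordinates
\[
 g=a_{b'}\,(a_y\bar na_{-y})\,n\,m,\qquad\text{so that}\qquad
 a_{-y}ga_y=a_{b'}\,\bar n\,(a_{-y}na_y)\,m.
\]
By \eqref{e:haar}, $dg=e^{-2\rho(y)}db'\,d\bar n\,dn\,dm$. The left side of the
lemma therefore equals
\begin{equation}\label{e:exact}
 \int F_1\big(l_\ga a_{b'-b}\,\bar n\,(a_{-y}na_y)\big)\,
 F_2\big(k_\ga a_{b'}\,(a_y\bar na_{-y})\,n\big)\,db'\,d\bar n\,dn .
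\end{equation}
The two conjugates tend to the identity, uniformly for $n$ and $\bar n$ in compact
sets. By uniform continuity of $F_1$ and $F_2$, it remains to show that, for large
$y$, the integrand of \eqref{e:exact} is supported in a fixed compact set.

On its support, both $g$ and $g'=a_{-y}ga_y$ lie in a compact set $Q\subset G$ which
depends only on $F_1$, $F_2$ and $R$. For $X\in\operatorname{Lie}P$ the vector
$\Ad(g'a_{-y})X$ is bounded. Hence the components of
$\Ad(g)X=\Ad(a_y)\Ad(g'a_{-y})X$ in the negative root spaces tend to $0$. So every
limit point of such elements $g$ normalizes $\operatorname{Lie}P$, and thus lies in
$P$. For large $y$, the element $g$ therefore stays in a fixed compact neighborhood
of $Q\cap P$ inside the open set $AN^+NM$. This bounds $b'$ and $n$. Then
$a_{-y}na_y$ is bounded as well, and $g'\in Q$ bounds $\bar n$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{t:unif} and \ref{t:main}.}
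By \eqref{e:mu}, there is $R>0$ such that, for all $y\in\fa^+$, only the terms with
$\|\mu(\ga)-y\|\le R$ contribute to \eqref{e:unfold}. Enlarge $R$ so that $\Phi$
vanishes for $\|b\|>R$. Write $b_\ga=\mu(\ga)-y$. By Lemma \ref{l:term}, the left
side in Theorem \ref{t:unif} equals
\[
 t^{\frac{r-1}2}\sum_{\|b_\ga\|\le R}e^{-\psi(\mu(\ga))}\,e^{\psi(b_\ga)}
 \big(\Phi(k_\ga^+,l_\ga^-,b_\ga)+o(1)\big).
\]
By \eqref{e:mass}, the error terms add up to $o(1)$. Theorem \ref{t:llt}, applied to
$e^{\psi(b)}\Phi(\xi,\xi',b)$, and \eqref{e:product} now give Theorem \ref{t:unif}.
For $y=tu$ we have $\rho_u(y)=t$, $I(y)=0$ and $\psi(y)=t\psi_\Ga(u)$, which gives
Theorem \ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bab} M. Babillot, \emph{Th\'eorie du renouvellement pour des cha\^ines
semi-markoviennes transientes}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).

\bibitem{BL} M. Babillot and F. Ledrappier, \emph{Lalley's theorem on periodic
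orbits of hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{Be1} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes
lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem{Be2} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes
lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).

\bibitem{Br} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The
pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

\bibitem{CO} M. Chow and H. Oh, \emph{Jordan and Cartan spectra in higher rank with
applications to correlations}, arXiv:2308.16329.

\bibitem{CS} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal
flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023); arXiv:2105.11377.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing,
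counting, and equidistribution}, Geom. Topol. 27 (2023); arXiv:2003.14277.

\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Haar local mixing for transverse
subgroups}, arXiv:2611.20681.

\bibitem{ELO3} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting
for transverse subgroups}, arXiv:2611.20668.

\bibitem{GLW} Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, \emph{The spectrum of
Anosov representations}, arXiv:2603.24519.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of
discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux
noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical
and geometric characterizations}, Eur. J. Math. 3 (2017); arXiv:1703.01647.

\bibitem{Kas} F. Kassel, \emph{Proper actions on corank-one reductive homogeneous
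spaces}, J. Lie Theory 18 (2008).

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{Kn} A. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{La} F. Labourie, \emph{Anosov flows, surface groups and curves in projective
space}, Invent. Math. 165 (2006).

\bibitem{Lal} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with
applications to geodesic flows, noneuclidean tessellations and their fractal limits},
Acta Math. 163 (1989).

\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math.
136 (1976).

\bibitem{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin
representation}, Invent. Math. 209 (2017).

\bibitem{Q1} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en
rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem{Q2} J.-F. Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur},
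Geom. Funct. Anal. 12 (2002).

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure
n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Ru} D. Ruelle, \emph{An extension of the theory of Fredholm determinants},
Publ. Math. IH\'ES 72 (1990).

\bibitem{Sa1} A. Sambarino, \emph{The orbital counting problem for hyperconvex
representations}, Ann. Inst. Fourier 65 (2015).

\bibitem{Sa2} A. Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory
Dynam. Systems 44 (2024).

\bibitem{Su} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II:
structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155
(1985).

\bibitem{Th} X. Thirion, \emph{Propri\'et\'es de m\'elange du flot des chambres de
Weyl des groupes de ping-pong}, Bull. Soc. Math. France 137 (2009).

\bibitem{Wi} D. V. Widder, \emph{The Laplace transform}, Princeton University Press,
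1941.

\end{thebibliography}

\end{document}
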